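\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator\Betti{Betti}

\begin{document}

\title[Minimal presentations of shifted monoids]{A short proof of periodicity for minimal presentations of shifted numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given positive integers $r_1 < \cdots < r_k$, let $M_n$ be the numerical monoid generated by $n, n+r_1, \ldots, n+r_k$.  Conaway, Gotti, Horton, O'Neill, Pelayo, Williams and Wissman proved that for $n > r_k^2$, an explicit map matches the minimal presentations of $M_n$ with those of $M_{n+r_k}$.  We give a short, self-contained proof, in which the pigeonhole principle shows that an affine change of coordinates identifies the factorization graphs of the Betti elements of the two monoids.  The proof works for all $n > r_k^2 - r_k$, which is the best possible bound in terms of $r_k$.
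\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The relations among the generators of a numerical monoid are recorded by its minimal presentations \cite{numerical}.  For the shifted family
$$M_n = \langle n, n+r_1, \ldots, n+r_k \rangle,$$
these relations eventually repeat.  Vu \cite{vu14} proved the conjecture of Herzog and Srinivasan that the Betti numbers of the toric ideal of $M_n$ are eventually $r_k$-periodic in $n$.  Conaway et al.\ \cite[Theorem~4.9]{shifted} then showed that for $n > r_k^2$, an explicit map $\Phi_n$ on relations induces a bijection from the minimal presentations of $M_n$ to those of $M_{n+r_k}$.  Kerstetter and O'Neill \cite{parametrized} extended this correspondence to generators that are linear functions of $n$, using weighted versions of the same tools.

In this paper, we give a simpler proof of the theorem of Conaway et al., stated below as Theorem~\ref{t:main}.  Their proof follows chains of relations through $\Phi_n$, and must first show that these chains can be taken monotone in length.  We instead move all factorizations of a Betti element at once.  Theorem~\ref{t:graphs} shows that a single affine map does this bijectively and preserves supports, so the factorization graph is unchanged.  Since minimal presentations are spanning trees on the components of these graphs, the theorem follows.  The only tools are the pigeonhole principle and this classical description of minimal presentations, whose proof we include.  Remark~\ref{r:compare} compares the two arguments and identifies the ideas taken from earlier work.

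The shorter argument also proves a little more.  It does not require $M_n$ to be primitive or minimally generated, and it replaces $r_k^2$ by a bound $N \le r_k^2 - r_k$.  This bound is sharp whenever $k = 2$ and $\gcd(r_1,r_2) = 1$ (Example~\ref{e:sharp}).

\section{Background}
\label{sec:background}

Write $\NN = \{0,1,2,\ldots\}$.  Fix integers $0 = r_0 < r_1 < \cdots < r_k$ with $k \ge 1$.  For $n \ge 1$, let $M_n$ be the additive submonoid of $\NN$ generated by $n + r_0, \ldots, n + r_k$.  We always work with this list of generators, whether or not it is minimal.

\begin{defn}\label{d:factorization}
For $z = (z_0, \ldots, z_k) \in \ZZ^{k+1}$, let
$$|z| = \sum_{i=0}^k z_i \qquad \text{and} \qquad \pi_n(z) = \sum_{i=0}^k z_i(n + r_i).$$
We call $|z|$ the \emph{length} of $z$.  The \emph{factorizations} of $a \in M_n$ are the members of
$$\mathsf Z_n(a) = \{z \in \NN^{k+1} : \pi_n(z) = a\},$$
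and the \emph{support} of a factorization $z$ is $\{i : z_i > 0\}$.
\end{defn}

\subsection*{Notation}
Let $e_0, \ldots, e_k$ be the standard basis of $\ZZ^{k+1}$, and set
$$r = r_k \qquad \text{and} \qquad N = r \cdot \max(r_{k-1},\, r - r_1 - 1),$$
so that $0 \le N \le r^2 - r$.  The linear forms
$$h(z) = \sum_{i=0}^k r_iz_i \qquad \text{and} \qquad h^*(z) = \sum_{i=0}^k (r - r_i)z_i$$
do not depend on $n$, are non-negative on $\NN^{k+1}$, and satisfy
\begin{equation}\label{eq:forms}
\pi_n(z) = n|z| + h(z) = (n + r)|z| - h^*(z).
\end{equation}

\section{Betti elements of sufficiently shifted monoids}
\label{sec:betti}

The goal of this section is Theorem~\ref{t:graphs}, which transports the factorizations of a Betti element from one member of the family to another.

\begin{defn}\label{d:betti}
The \emph{factorization graph} $\nabla_a$ of $a \in M_n$ is the graph on $\mathsf Z_n(a)$ in which two factorizations are adjacent if their supports meet.  If $\nabla_a$ is disconnected, then $a$ is a \emph{Betti element}.  The set of Betti elements is denoted $\Betti(M_n)$.
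\end{defn}

Call the generators $n + r_i$ with $0 < i < k$ \emph{inner}, and call $z \in \ZZ^{k+1}$ \emph{reduced} if $z_1, \ldots, z_{k-1}$ are non-negative with sum at most $r$.  The coordinates $z_0$ and $z_k$ may have either sign.  A reduced vector satisfies $h(z) - rz_k \le r\,r_{k-1} \le N$ and $h^*(z) - rz_0 \le r(r - r_1) \le N + r$.  Thus, for reduced $z$,
\begin{equation}\label{eq:reduced}
h(z) > N \implies z_k > 0, \qquad\qquad h^*(z) > N + r \implies z_0 > 0.
\end{equation}

\begin{lemma}\label{l:trade}
Let $z \in \mathsf Z_n(a)$, and let $C$ be the component of $\nabla_a$ containing $z$.
\begin{enumerate}[(a)]
\item
If $z$ is not reduced, then $C$ contains a reduced $y$ with $y_0 > 0$ and $y_k > 0$.

\item
If $h(z) > N$, then $C$ contains some $y$ with $y_k > 0$.  If $h^*(z) > N + r$, then $C$ contains some $y$ with $y_0 > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ is not reduced, it uses more than $r$ inner generators, counted with multiplicity.  List $r$ of them.  Among the $r+1$ partial sums of their offsets $r_i$, the empty sum included, two agree modulo $r$.  Hence some $c \ge 1$ of the listed generators have offsets summing to $br$ with $b \in \ZZ$, and $0 < b < c$ because each offset lies strictly between $0$ and $r$.  Trade these $c$ generators for $b$ copies of $n + r$ and $c - b$ copies of $n$.  The result is a factorization of $a$ with fewer inner generators and with positive first and last coordinates.  It is adjacent to $z$, since some inner generator was not listed.  Repeating until the factorization is reduced proves~(a).

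Part~(b) follows from~\eqref{eq:reduced} if $z$ is reduced, and from~(a) otherwise.
\end{proof}

\begin{thm}\label{t:graphs}
Suppose $n, m > N$ and $m = n + tr$ with $t \in \ZZ$.  Let $\beta \in \Betti(M_n)$, and let $u$ and $v$ lie in different components of $\nabla_\beta$, with $\ell = |u| - |v| \ge 0$.  Then $|u|$ and $|v|$ are the largest and smallest lengths in $\mathsf Z_n(\beta)$, and
$$\varphi(z) = z + t(|z| - |v|)\,e_0 + t(|u| - |z|)\,e_k$$
is a support-preserving bijection $\mathsf Z_n(\beta) \to \mathsf Z_m(\beta')$, where $\beta' = \beta + t(\ell m + r|u|)$.
\end{thm}

\begin{proof}
All factorizations with positive last coordinate lie in one component of $\nabla_\beta$, so by Lemma~\ref{l:trade}(b), $h(u)$ and $h(v)$ cannot both exceed $N$.  Likewise, $h^*(u)$ and $h^*(v)$ cannot both exceed $N + r$.  By~\eqref{eq:forms}, we have $h(v) = h(u) + \ell n$ and $h^*(u) = h^*(v) + \ell(n + r)$, so
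\begin{equation}\label{eq:small}
0 \le h(u) \le N \qquad \text{and} \qquad 0 \le h^*(v) \le N + r.
\end{equation}

The map $\varphi$ is a translation on the vectors of each fixed length and adds $t\ell$ to every length, so it is a bijection of $\ZZ^{k+1}$.  Since
$$\pi_m(\varphi(z)) = \pi_n(z) + tr|z| + t(|z| - |v|)m + t(|u| - |z|)(m + r) = \pi_n(z) + \beta' - \beta,$$
it matches the integer solutions of $\pi_n(z) = \beta$ with those of $\pi_m(w) = \beta'$.  It remains to compare signs.  Take such a solution $z$, and let $w = \varphi(z)$, $p = |u| - |z|$ and $q = |z| - |v|$.  Then $p + q = \ell$ and $w = z + tqe_0 + tpe_k$, so~\eqref{eq:forms} gives
\begin{equation}\label{eq:compare}
\begin{aligned}
h(z) &= h(u) + pn, \qquad & h^*(z) &= h^*(v) + q(n + r), \\
h(w) &= h(u) + pm, \qquad & h^*(w) &= h^*(v) + q(m + r).
\end{aligned}
\end{equation}
By~\eqref{eq:small}, both values of $h$ are negative if $p < 0$, and both values of $h^*$ are negative if $q < 0$.  So if either $z$ or $w$ is a factorization, then $p, q \ge 0$.  This proves the claim about lengths.  It also settles the case $\ell = 0$, where it forces $p = q = 0$ and $w = z$.

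Now let $\ell > 0$.  As $z$ and $w$ have the same inner coordinates, one is reduced exactly when the other is.  Suppose they are reduced and $p, q \ge 0$.  If $p = 0$, then $z_k = w_k$, and if $p > 0$, then $z_k$ and $w_k$ are both positive by~\eqref{eq:compare} and~\eqref{eq:reduced}.  In the same way, $z_0$ and $w_0$ are equal if $q = 0$ and both positive if $q > 0$.  Hence $\varphi$ is a support-preserving bijection from the reduced factorizations of $\beta$ to the reduced factorizations of $\beta'$.

Finally, there are no other factorizations.  Indeed, $h^*(u) \ge n + r$ and $h(v) \ge n$, so by Lemma~\ref{l:trade}(b), the component of $u$ has a member with positive first coordinate and the component of $v$ has a member with positive last coordinate.  These components are distinct, so no factorization of $\beta$ has both coordinates positive.  By the previous paragraph, no reduced factorization of $\beta'$ does either.  Lemma~\ref{l:trade}(a), applied to $M_n$ and to $M_m$, now shows that all factorizations of $\beta$ and of $\beta'$ are reduced.
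\end{proof}

\begin{example}\label{e:graphs}
For $(r_1,r_2,r_3) = (6,9,20)$, we have $N = 260$.  Taking $t = 1$, the map $\varphi$ matches, in order, the members of
\begin{align*}
\mathsf Z_{450}(11280) &= \{(20,5,0,0),\ (21,2,2,0),\ (0,0,0,24)\}, \\
\mathsf Z_{470}(12250) &= \{(21,5,0,0),\ (22,2,2,0),\ (0,0,0,25)\}.
\end{align*}
\end{example}

\section{Minimal presentations}
\label{sec:minpres}

Let $\ker \pi_n$ be the set of pairs $(z,z') \in \NN^{k+1} \times \NN^{k+1}$ with $\pi_n(z) = \pi_n(z')$.  It is a \emph{congruence} on $\NN^{k+1}$, meaning an equivalence relation that is preserved when the same element of $\NN^{k+1}$ is added to both entries.

\begin{defn}\label{d:minpres}
A \emph{presentation} of $M_n$ is a set $\rho \subset \ker \pi_n$ that generates $\ker \pi_n$ as a congruence.  It is \emph{minimal} if no proper subset is a presentation.  A pair $(z,z') \in \ker \pi_n$ is \emph{separated} if $z$ and $z'$ lie in different components of $\nabla_{\pi_n(z)}$.
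\end{defn}

The next lemma is standard; see \cite[Chapter~7]{numerical}.

\begin{lemma}\label{l:trees}
A set $\rho \subset \ker \pi_n$ is a minimal presentation if and only if all of its pairs are separated and, for each $\beta \in \Betti(M_n)$, its pairs from $\mathsf Z_n(\beta)$ form the edges of a spanning tree on the set of components of $\nabla_\beta$.
\end{lemma}

\begin{proof}
It suffices to show that $\rho$ is a presentation if and only if each $\nabla_a$ becomes connected when the pairs of $\rho$ from $\mathsf Z_n(a)$ are added as edges, since the minimal sets with this property are the ones described.

The congruence generated by $\rho$ is the equivalence relation generated by the pairs $(z + y, z' + y)$ with $(z,z') \in \rho$ and $y \in \NN^{k+1}$.  If $y \ne 0$, the supports of the two entries meet, so the condition is necessary.  Conversely, assume the condition and induct on~$a$.  If $z, z' \in \mathsf Z_n(a)$ both have $i$ in their support, then $z - e_i$ and $z' - e_i$ are congruent by induction, and hence so are $z$ and $z'$.  Every edge of the enlarged graph therefore joins congruent factorizations, so all factorizations of $a$ are congruent.
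\end{proof}

For $z, z' \in \ZZ^{k+1}$ with $\ell = \big| |z| - |z'| \big|$, and for $t \in \ZZ$, define
$$\Phi^t(z,z') = \begin{cases}
(z + t\ell e_0,\ z' + t\ell e_k) & \text{if } |z| \ge |z'|, \\
(z + t\ell e_k,\ z' + t\ell e_0) & \text{if } |z| < |z'|.
\end{cases}$$
This map preserves $|z| - |z'|$, so it is a bijection with inverse $\Phi^{-t}$.  The map $\Phi_n$ of~\cite{shifted} is the restriction of $\Phi^1$ to $\ker \pi_n$.  It takes values in $\ker \pi_{n+r}$, since for $(z,z') \in \ker \pi_n$ with $|z| \ge |z'|$, we have
$$\pi_{n+r}(z + \ell e_0) - \pi_{n+r}(z' + \ell e_k) = \ell r + \ell(n + r) - \ell(n + 2r) = 0.$$

\begin{thm}\label{t:main}
Suppose $n > N$, as is the case whenever $n > r_k^2 - r_k$.  Then $\Phi_n$ sends each minimal presentation of $M_n$ to a minimal presentation of $M_{n+r_k}$, and $\rho \mapsto \Phi_n(\rho)$ is a bijection between the minimal presentations of the two monoids.
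\end{thm}

\begin{proof}
Let $m = n + tr > N$ with $t \in \ZZ$; the statement concerns $t = 1$.  For each $\beta \in \Betti(M_n)$, Theorem~\ref{t:graphs} gives a graph isomorphism $\varphi \colon \nabla_\beta \to \nabla_{\beta'}$, so $\beta' \in \Betti(M_m)$.  Both $\varphi$ and $\beta'$ depend on $u$ and $v$ only through $|u|$ and $|v|$, which are determined by $\beta$.  We may therefore take $u$ and $v$ to be the entries of any separated pair $(z,z')$ from $\mathsf Z_n(\beta)$, and we find that
$$\Phi^t(z,z') = (\varphi(z), \varphi(z')).$$
Exchanging $n$ and $m$ gives a map $\Betti(M_m) \to \Betti(M_n)$ that is induced in the same way by $\Phi^{-t}$, and so is inverse to $\beta \mapsto \beta'$.  Thus the Betti elements of $M_n$ and $M_m$ are in bijection, and $\Phi^t$ acts on separated pairs through isomorphisms of their factorization graphs.  By Lemma~\ref{l:trees}, $\Phi^t$ matches the minimal presentations of $M_n$ with those of~$M_m$.
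\end{proof}

\begin{example}\label{e:sharp}
Suppose $k = 2$ and $\gcd(r_1, r) = 1$.  We show that Theorem~\ref{t:main} fails for $n = N$.  Let $\beta = r(n + r_1)$.  Since $r$ divides $n$, every $z \in \mathsf Z_n(\beta)$ has $z_1 \in \{0, r\}$, so $(0,r,0)$ is an isolated vertex of $\nabla_\beta$.  Another vertex is
$$y = (r+1,0,0) \ \text{ if } N = rr_1, \qquad \text{or} \qquad y = (0,0,r-1) \ \text{ if } N = r(r - r_1 - 1).$$
By Lemma~\ref{l:trees}, some minimal presentation of $M_n$ contains $((0,r,0), y)$.  The image of this pair under $\Phi_n$ is not separated, because its entries are the ends of the path
$$(0,r,1),\ (r - r_1, 0, r_1 + 1),\ (r+2,0,0)$$
in the first case, and of the path
$$(1,r,0),\ (r - r_1 + 1, 0, r_1),\ (0,0,r)$$
in the second.  So the image lies in no minimal presentation of $M_{n+r}$.  In particular, for $r_1 = r - 1$ and $r \ge 3$, the theorem fails at $n = r^2 - r$, where $M_n$ is primitive and minimally generated.
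\end{example}

\begin{remark}\label{r:bound}
For $k = 2$ and $\gcd(r_1,r_2) = 1$, the number $N$ equals the threshold that Stamate \cite{stamate} obtained for shifted families with three generators.  His threshold is smaller when $\gcd(r_1,r_2) > 1$, and we do not claim that $N$ is optimal for every family.
\end{remark}

\section{Applications and comparison with earlier proofs}
\label{sec:applications}

The proof of Theorem~\ref{t:main} follows each Betti element through the family.  This recovers \cite[Corollary~5.2 and Remark~5.5]{shifted} in an explicit form.

\begin{cor}\label{c:betti}
For $n > N$, the number of Betti elements of $M_n$ and the number and size of its minimal presentations are $r$-periodic in $n$.  For each $t \ge 0$, the Betti elements of $M_{n+tr}$ are the numbers
$$\beta + t(\ell n + rL) + t^2 \ell r \qquad \text{for} \qquad \beta \in \Betti(M_n),$$
where $L$ and $L - \ell$ are the largest and smallest lengths in $\mathsf Z_n(\beta)$.
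\end{cor}

\begin{proof}
The displayed number is $\beta'$ from Theorem~\ref{t:graphs}, and the proof of Theorem~\ref{t:main} shows that $\beta \mapsto \beta'$ and $\rho \mapsto \Phi^t(\rho)$ are bijections.  Also $|\Phi^t(\rho)| = |\rho|$, since $\Phi^t$ is injective.
\end{proof}

\begin{remark}\label{r:compare}
The closest earlier argument is that of \cite{shifted}.
\begin{enumerate}[(a)]
\item
Several of its ideas are used here.  The map $\Phi_n$ is defined there.  The pigeonhole step in Lemma~\ref{l:trade} is classical.  It appears as \cite[Lemma~4.1]{elastsets}, and it is applied to shifted monoids in \cite[Lemma~3.3 and Theorem~3.4]{shifted}, which correspond to Lemma~\ref{l:trade} and to the first and last paragraphs of the proof of Theorem~\ref{t:graphs}.  The formula for $\varphi$ with $t = 1$ is implicit in the proof of \cite[Proposition~4.6(d)]{shifted}, where it is applied to the terms of a monotone chain.

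\item
Several of its steps are no longer needed: the quasilinearity of minimum factorization length \cite[Theorem~2.4]{shifted}, the exact length difference in a minimal relation and the result on delta sets behind it \cite[Corollary~3.5]{shifted}, the behavior of $\Phi_n$ under translation and along monotone chains \cite[Proposition~4.6]{shifted}, and the existence of monotone chains \cite[Proposition~4.8]{shifted}.  The sign comparison in~\eqref{eq:compare} replaces them.  It treats $n$ and $m$ alike, so generation, minimality and surjectivity require no separate arguments.

\item
The idea of showing that a combinatorial object attached to a Betti degree is unchanged by the shift is due to Vu \cite{vu14}, who does so for squarefree divisor complexes, under a bound on $n$ involving Castelnuovo--Mumford regularity.  Theorem~\ref{t:graphs} is an analogue for individual factorizations, though unlike Vu's theorem it says nothing about higher syzygies.  For three generators, Howard and O'Neill \cite{graver} use related linear maps between lattices of relations to study Graver bases.
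\end{enumerate}
\end{remark}

\begin{thebibliography}{9}

\bibitem{elastsets}
T.~Barron, C.~O'Neill, and R.~Pelayo,
\emph{On the set of elasticities in numerical monoids},
Semigroup Forum \textbf{94} (2017), 37--50.

\bibitem{shifted}
R.~Conaway, F.~Gotti, J.~Horton, C.~O'Neill, R.~Pelayo, M.~Williams, and B.~Wissman,
\emph{Minimal presentations of shifted numerical monoids},
\textsf{arXiv:1701.08555}.

\bibitem{graver}
J.~Howard and C.~O'Neill,
\emph{Graver bases of shifted numerical semigroups with 3 generators},
\textsf{arXiv:2212.02373}.

\bibitem{parametrized}
F.~Kerstetter and C.~O'Neill,
\emph{On parametrized families of numerical semigroups},
\textsf{arXiv:1909.04281}.

\bibitem{numerical}
J.~C.~Rosales and P.~A.~Garc\'ia-S\'anchez,
\emph{Numerical semigroups},
Developments in Mathematics, vol.~20, Springer, New York, 2009.

\bibitem{stamate}
D.~I.~Stamate,
\emph{Asymptotic properties in the shifted family of a numerical semigroup with few generators},
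Semigroup Forum \textbf{93} (2016), 225--246.

\bibitem{vu14}
T.~Vu,
\emph{Periodicity of Betti numbers of monomial curves},
J.~Algebra \textbf{418} (2014), 66--90.

\end{thebibliography}

\end{document}
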